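# Let the Sample Keep the Clock: A Short Proof for Truthful Secretaries with Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eden, Feldman and Vardi showed that truthful online auctions for budgeted agents arriving in random order can obtain a constant fraction of the optimal revenue in large markets, and a constant fraction of the optimal liquid welfare in all markets. We give a short proof of both theorems. A coin decides whether each agent is a *witness* or a *buyer*. The witnesses alone determine both the price and the time at which the sale opens, so a buyer can manipulate neither. The only outside tool is the Chernoff–Hoeffding bound. The revenue ratios of the original paper, 16 for divisible and 32 for indivisible items, both become 8. Its liquid welfare ratio of 2443 becomes 320, for general monotone valuations.

## 1. Model and results

### The model

We use the model of [5]. A seller has $m$ identical items and knows the number $n$ of agents. Agent $i$ has a valuation $v_i(\cdot)$, a budget $b_i>0$ and a time frame $[a_i,d_i]$, all private. An adversary chooses $n$ valuation–budget pairs and $n$ frames, which are then matched uniformly at random. We index the agents by their pairs, so the arrival order is uniformly random.

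A valuation is *additive* if $v_i(x)=v_ix$ for a number $v_i\ge0$. A *general* valuation is any nondecreasing right-continuous function on $[0,m]$ with $v_i(0)=0$. Right-continuity serves only to ensure that the maxima below are attained.

An agent who receives quantity $x$ within her frame and pays $q$ has utility $v_i(x)-q$. Items delivered outside her frame are worthless to her, and paying more than $b_i$ gives utility $-\infty$.

Each agent reports once, at her claimed arrival time $\hat a_i$. She may misreport everything, including arrival and departure in either direction. Reports made at a given time are received before the sales at that time.

A mechanism is *truthful* if, whatever the others report, the true report maximizes an agent's expected utility and makes it nonnegative. It is *universally truthful* if this holds for every outcome of its coins. As in [2, 5], indivisible items may be sold through lotteries.

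The *liquid welfare* [4] of an allocation $x$ is $\sum_i \ell_i(x_i)$, where $\ell_i(x)=\min\{v_i(x),b_i\}$. For a set $S$ of agents let

$$W(S)=\max\Big\{\sum_{i\in S}\ell_i(x_i)\;:\;x_i\ge 0,\ \sum_{i\in S}x_i\le m\Big\},$$

and let $W$ be this value for the set of all agents.

For additive agents, let $OPT$ be the best revenue from a single price per item, and $OPT^*$ the best revenue from individual prices. No agent willingly pays more than her budget or her value for her expected quantity. Hence

$$OPT\le OPT^*\le W.$$

The large-market parameter of [2, 5] is $\varepsilon=\max_i b_i/OPT$.

### Previous results

Hajiaghayi, Kleinberg and Parkes [10] introduced this online model without budgets. Offline, with budgets, Borgs et al. [2] approximated revenue in large markets, and Lu and Xiao [12] gave a 34-approximation to liquid welfare.

Eden, Feldman and Vardi [5] proved that the following truthful online mechanisms exist for additive agents.

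* **Revenue** [5, Theorem 2]. As $\varepsilon\to0$, there is a 16-approximation to $OPT^*$ for divisible items and a 32-approximation for indivisible items. For fixed $\varepsilon$, their Theorem 6 gives expected revenue $(1-3\delta)OPT^*/64$ with probability at least $(1-\frac1n)(1-2e^{-1/(32\varepsilon)})(1-4e^{-\delta^2/(32\varepsilon)})$.
* **Liquid welfare** [5, Theorems 7 and 9]. For divisible items there is a 2443-approximation to $W$, with no large-market assumption.

They assume either that arrival times are distinct or that agents cannot report early. The published versions [6] extend the constant-factor liquid welfare result to general valuations. Our comparisons of constants and proofs refer to the text of [5]. We know of no simpler earlier proof.

### What is new

We prove the following theorems, with new mechanisms. Both allow tied arrival times and early reports together.

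**Theorem 1 (revenue).** For additive agents there are truthful online mechanisms, for divisible and for indivisible items, such that for every $\delta\in(0,\frac12]$,

$$\Pr\Big[\text{revenue}\ge(1-2\delta)\frac W8\Big]\ \ge\ 1-3e^{-\delta^2/(32\varepsilon)}.$$

In particular, both are 8-approximations to $OPT^*$ as $\varepsilon\to0$. The mechanism for divisible items is universally truthful.

**Theorem 2 (liquid welfare).** For divisible items and general valuations there is a universally truthful online mechanism with expected liquid welfare at least $W/320$.

The main contribution is the simplicity of the proof. In [5] the sample consists of the first $j$ arrivals. An agent can escape that sample by reporting late, so sampled agents must be treated at least as well as late ones. This leads to a four-way partition, two auctions inside the sample, a simulated auction for every late agent, and special treatment of the $j$-th agent. The analysis must bound the resulting losses, and it imports theorems from [1] and [2]. Liquid welfare further requires market-clearing prices and an online Vickrey auction with its own truthfulness proof.

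Our observation is that this machinery is unnecessary if roles are assigned by coins and *only witnesses are counted* in deciding when the sale opens. No report can change an agent's role, and no buyer can change the sample. One short truthfulness proof then covers every pricing rule.

The remaining ingredients are known ideas, and we prove what we need of them.

* Random sampling auctions are due to Goldberg, Hartline and Wright [9]. Mixing sample-based prices with a sale of the whole supply appears in [3].
* From Lu and Xiao [12] we take a price proportional to the sample's liquid welfare, and the use of two prices for the whole supply. Pricing at half the welfare is familiar from [7].
* The demand inequality in Lemma 5 appears in [8]. The pairing argument there is folklore.
* The rounding is Madow's systematic sampling [13]. See [14] for online rounding more generally.

## 2. The shop

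Items are divisible until the last step of Section 3. A *menu* is a set of (quantity, payment) options containing $(0,0)$. We use two kinds:

* *unit price* $p$, with options $(x,px)$ for $0\le x\le m$;
* *bundle price* $q$, with options $(0,0)$ and $(m,q)$.

A *pricing rule* computes a menu from the reported valuations and budgets of a set of agents. Given a pricing rule, the mechanism is as follows, with $s=\lceil n/4\rceil$.

> **The shop.**
>
> 1. When an agent reports, her own fair coin makes her a *witness* or a *buyer*. She also gets an independent uniform priority in $[0,1]$, which breaks all ties in time. Witnesses receive nothing and pay nothing.
> 2. The shop opens at the time $t$ when the $s$-th witness reports. It posts the menu computed from the set $S$ of the first $s$ witnesses.
> 3. Buyer $i$ is served at time $\max\{\hat a_i,t\}$, unless this is after her reported departure. Among the options that fit the remaining stock, she gets the one that is best according to her report. Ties go to the largest payment, and then to the smallest quantity.

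If there are fewer than $s$ witnesses, the shop never opens, and $S$ denotes the set of all witnesses. The mechanism is online and never oversells.

**Lemma 3.** For every pricing rule, the shop is universally truthful.

*Proof.* Fix every agent's coin and priority, and the reports of all agents except $i$. If $i$ is a witness, her utility is 0 whatever she reports.

Suppose $i$ is a buyer. Her report has no effect on whether and when the shop opens, on the menu, or on the service times of the other buyers. So the stock she finds depends on her report only through her service time, and it is nonincreasing in that time.

The true report gives utility at least 0, since $(0,0)$ is an option. A report can give positive utility only if it gets her served at a time $\tau\in[a_i,d_i]$ with $\tau\ge t$. In that case the true report gets her served at time $\max\{a_i,t\}\le\tau$, which is also within her frame. She then finds at least as much stock, and receives her truly best option from it. ∎

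From now on all reports are true. Let $T$ be the set of buyers who come after the $s$-th witness in the arrival order, with $T=\emptyset$ if the shop never opens. Every member of $T$ is served on arrival.

**Lemma 4.** The number $Z=|S|+|T|$ has distribution $\mathrm{Bin}(n,\frac12)$. Given $Z$, the pair $(S,T)$ is a uniformly random pair of disjoint sets of sizes $\min\{s,Z\}$ and $\max\{Z-s,0\}$.

*Proof.* Read the coins in arrival order. Until $s$ witnesses have appeared, the next agent joins $S\cup T$ exactly when she is a witness. Afterwards, she joins exactly when she is a buyer. In both cases she joins with probability $\frac12$ given the earlier coins, so $Z\sim\mathrm{Bin}(n,\frac12)$.

The first $s$ agents to join form $S$, and the rest form $T$. Their positions are determined by the coin sequence. The assignment of agents to positions is uniform and independent of that sequence. ∎

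**Notation.** Fix an allocation $x^*$ attaining $W$ and put $w_i=\ell_i(x_i^*)$. For weights $c_i$ and a set $R$, write $c(R)=\sum_{i\in R}c_i$. The *unit-price shop* is the shop with unit price

$$p=\frac{W(S)}{2m}.$$

Since $w(S)\le W(S)\le W$, we have

$$\frac{w(S)}{2m}\ \le\ p\ \le\ P:=\frac{W}{2m}.\tag{1}$$

## 3. Revenue: proof of Theorem 1

We use the unit-price shop and two standard tail bounds [11, Theorems 1 and 4].

* If $Z\sim\mathrm{Bin}(n,\frac12)$ and $\lambda>0$, then $\Pr[Z<n/2-\lambda]\le e^{-2\lambda^2/n}$.
* Let $X$ be the sum of a fixed-size sample, drawn uniformly without replacement from a list of numbers in $[0,B]$. If $\mathbb E X\ge\mu>0$ and $0<\delta<1$, then $\Pr[X<(1-\delta)\mu]\le e^{-\delta^2\mu/(2B)}$.

**Step 1: a bound for every outcome.** Let $H=\{i:v_i\ge P\}$. The agents outside $H$ contribute at most $Pm=W/2$ to $W$, so $w(H)\ge W/2$. We claim that

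$$\text{revenue}\ \ge\ \min\{\,w(S)/2,\ w(T\cap H)\,\}.\tag{2}$$

This is trivial if the shop never opens. If the stock runs out or $p=0$, the revenue is $pm$, which is at least $w(S)/2$ by (1). Otherwise every $i\in T\cap H$ has $v_i\ge p>0$ and is not limited by the stock. She therefore spends her whole budget $b_i\ge w_i$. This proves (2).

**Step 2: concentration.** Each $w_i\le b_i\le\varepsilon W$, and summing over $i$ gives $n\ge1/\varepsilon$. Put $\eta=e^{-\delta^2/(32\varepsilon)}$. We may assume $\delta^2/\varepsilon\ge32$, since otherwise $3\eta>1$. Then $\delta n\ge32$, so $s\le n/4+\delta n/8$.

By the first tail bound, $Z\ge n/2-\delta n/8$ except with probability $e^{-\delta^2n/32}\le\eta$. Condition on any such value of $Z$. By Lemma 4, each of $S$ and $T$ is a uniformly random set of a fixed size, which is at least $(1-\delta)n/4$. So both terms of the minimum in (2) have mean at least

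$$\mu=(1-\delta)W/8\ \ge\ W/16.$$

By the second tail bound with $B=\varepsilon W$, each term is below $(1-\delta)\mu$ with probability at most $\eta$. Thus, with probability at least $1-3\eta$, the revenue is at least $(1-\delta)^2W/8\ge(1-2\delta)W/8$.

Taking $\delta=\varepsilon^{1/3}$ shows that the expected revenue is at least $(\frac18-o(1))\,OPT^*$ as $\varepsilon\to0$. Together with Lemma 3, this proves the theorem for divisible items.

**Step 3: indivisible items.** Run the divisible shop as a bookkeeping device and charge its payments. Draw one private number $U$ uniformly from $[0,1)$. Let $Y_k$ be the total quantity that the divisible shop sells to the first $k$ buyers served, with $Y_0=0$. When the $k$-th buyer is served, hand her

$$\lfloor Y_k+U\rfloor-\lfloor Y_{k-1}+U\rfloor$$

items. These numbers are nonnegative integers, and their sum telescopes to at most $\lfloor m+U\rfloor=m$.

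The $Y_k$ do not depend on $U$, and $\mathbb E\lfloor y+U\rfloor=y$ for every real $y$. So under any reports, each agent has the same payment and the same expected quantity as in the divisible shop. Valuations are additive, so her expected utility is also the same. Truthfulness and the revenue bound carry over. ∎

**Remark (not needed for the theorem).** One may prefer each lottery to be fair given the entire past, as in [5]. To obtain this, round each purchase up or down with a fresh coin, preserving its mean, and deduct the rounded amount from the stock. Lemma 3 then holds in expectation over the buyer's own rounding coin.

If $D$ items are delivered, the argument of Step 1 shows that $\text{revenue}+pD$ is at least the right side of (2). The two summands have equal expectations over the rounding coins. So this variant is a 16-approximation as $\varepsilon\to0$.

## 4. Liquid welfare: proof of Theorem 2

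Let $L_i=\ell_i(m)$ and $M=\max_iL_i$. We may assume $M>0$, since otherwise $W=0$.

If $n\le8$, choose an agent uniformly at random and give her everything for free when she reports. This is universally truthful and yields $\frac1n\sum_iL_i\ge W/8$.

Now let $n\ge9$. We need only one consequence of Lemma 4. For distinct agents $i$ and $j$,

$$\Pr[i\in S,\ j\in T]=\frac{s\,\mathbb E\max\{Z-s,0\}}{n(n-1)}\ \ge\ \frac{s\,(n/2-s)}{n(n-1)}\ \ge\ \frac1{16}.\tag{3}$$

The last step uses $s(n/2-s)=n^2/16-(s-n/4)^2\ge(n^2-9)/16\ge n(n-1)/16$.

Let $\theta=\max_{i\in S}L_i$. The mechanism chooses one of three shops in advance:

| Pricing rule | Probability | Expected liquid welfare |
|---|---|---|
| unit price $W(S)/(2m)$ | $2/5$ | $A$ |
| bundle price $\theta$ | $2/5$ | $B_1$ |
| bundle price $2\theta$ | $1/5$ | $B_2$ |

It is universally truthful by Lemma 3.

**Lemma 5.** $W\le128A+4M$.

*Proof.* Define $c_i=\max\{w_i-Px_i^*,\,0\}$ if $x_i^*\le m/2$, and $c_i=0$ otherwise. We have $\sum_i(w_i-Px_i^*)\ge W/2$, and each term is at most $M$. At most one agent has $x_i^*>m/2$. Hence

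$$\sum_ic_i\ge W/2-M.$$

We claim that the unit-price shop always has liquid welfare at least $\frac14\min\{c(S),c(T)\}$. This is trivial if it never opens.

Suppose that more than $m/2$ is sold. A buyer who gets $x_i$ pays at most $\ell_i(x_i)$, so the liquid welfare is at least the revenue. By (1), the revenue is at least $pm/2\ge w(S)/4\ge c(S)/4$.

Suppose instead that at most $m/2$ is sold. Then every $i\in T$ with $c_i>0$ finds $x_i^*$ in stock. She can afford it, because $px_i^*\le Px_i^*<w_i\le b_i$. So the quantity $x_i$ that she gets satisfies

$$v_i(x_i)\ \ge\ v_i(x_i)-px_i\ \ge\ v_i(x_i^*)-px_i^*\ \ge\ c_i.$$

Also $b_i\ge c_i$, so $\ell_i(x_i)\ge c_i$. The liquid welfare is therefore at least $c(T)$, and the claim follows.

Now number the agents so that $c_1\ge c_2\ge\cdots$, and pair them as $(1,2),(3,4),\dots$. By (3), with probability at least $\frac18$ the pair $(2k-1,2k)$ has one member in $S$ and the other in $T$. It then contributes at least $c_{2k}$ to both $c(S)$ and $c(T)$. Therefore

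$$4A\ \ge\ \frac{c_2+c_4+\cdots}{8}\ \ge\ \frac{\sum_ic_i-c_1}{16}\ \ge\ \frac{W/2-2M}{16},$$

which rearranges to the lemma. ∎

**Lemma 6.** $M\le32B_1+16B_2$.

*Proof.* By the tie-breaking rule, a buyer offered the bundle at price $q$ takes it exactly when $L_i\ge q$ and $L_i>0$. Let $g$ be an agent with $L_g=M$, and let $h$ maximize $L_h$ among the other agents. By (3), with probability at least $\frac1{16}$ we have $h\in S$ and $g\in T$. On this event, $\theta=L_h$.

If $M>2L_h$, then on this event $g$ accepts the price $2\theta$ and no other agent does. So $B_2\ge M/16$.

If $M\le2L_h$, then on this event $g$ would accept the price $\theta$, so the bundle is sold to some buyer. That buyer has $L_i\ge\theta\ge M/2$. So $B_1\ge M/32$. ∎

Combining the two lemmas gives

$$W\ \le\ 128A+128B_1+64B_2\ =\ 320\Big(\tfrac25A+\tfrac25B_1+\tfrac15B_2\Big).$$

The expression in parentheses is the expected liquid welfare of the mechanism. This proves Theorem 2. ∎
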